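\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[text={0.75\paperwidth,0.75\paperheight}]{geometry}
\usepackage{titlesec}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{exs}[subsubsection]{Examples}

\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{0.4em}{}[.]
\titlespacing*{\subsection}{0pt}{3.25ex plus 1ex minus .2ex}{0.4em}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\nbhd}{\mathrm{nbhd}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
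\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Isbell function spaces as topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Isbell topology on the continuous real functions of a completely regular space is a complete metrizable vector topology exactly when the lattice of open sets obeys a countable form of the algebraic law behind exponentiability. This criterion produces a countable completely regular space that is infraconsonant but not consonant, and so solves a problem of Dolecki and Mynard. Under the continuum hypothesis there is also a separable metrizable example, but there is never a coanalytic one.
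\end{abstract}

\section{Introduction}

Let $[X,\R]$ be the set of continuous real functions on a completely regular space $X$. Results of Dolecki and Mynard \cite{DM} and of Dolecki, Jordan and Mynard \cite{DJM} tie its Isbell topology to two properties of the lattice of open subsets of $X$:

\begin{quote}
The Isbell topology on $[X,\R]$ is the compact-open topology if and only if $X$ is consonant. It is a group topology if and only if $X$ is infraconsonant.
\end{quote}

Consonance implies infraconsonance, and the two were known to differ for spaces that are not completely regular. Whether they differ for completely regular spaces is Problem~1.1 of \cite{DM}, which is raised again in \cite{DJM}. In the equivalent form of \cite[Problem~1.3]{DM}, the question reads:

\begin{quote}
Can the Isbell topology on $[X,\R]$ be a group topology without being the compact-open topology?
\end{quote}

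We show that it can. Our criterion resembles that of Hofmann, Mynard and Seal \cite{HMS}, who construct function spaces by initial lifts from the hom-set into a test object, and read exponentiability off a convergence map on that hom-set. For topological spaces the test object is the Sierpi\'nski space $\two$, and the initial lift is the Isbell topology. The algebra structure of $[X,\two]$ rests on the identity $\conv\cdot\nbhd=1$, which says that the convergence map recovers an open set from its neighborhood filter. We ask for this identity only along sequences selected from a fixed sequence of neighborhoods, which we then call complete. The weaker law no longer makes $X$ exponentiable, but it still passes from $[X,\two]$ to $[X,\R]$. The following statement collects Theorems \ref{thm:nec} and \ref{thm:suf} and Examples \ref{ex:main}.

\begin{mainthm}\label{thm:main}
Let $X$ be a completely regular space. The Isbell topology makes $[X,\R]$ a complete metrizable topological vector space if and only if $X$ has a complete sequence of gauges. Every such $X$ is infraconsonant.

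There is a countable space of this kind, with one non-isolated point, that is not consonant.
\end{mainthm}

The map $\conv$ is recalled in \ref{ssec:conv} and the Isbell topology in \ref{ssec:isbell}. Gauges, which are the Scott neighborhoods of the top element of $[X,\two]$ written in terms of closed sets, are defined in \ref{ssec:gauges} together with consonance and infraconsonance. Complete sequences are defined in \ref{ssec:complete}.

The countable example is introduced in Section \ref{sec:defs} and finished at the end of Section \ref{sec:infra}. In Section \ref{sec:appl} we turn to metrizable spaces. The complement of a Sierpi\'nski set is a second solution of the problem, while a coanalytic space is infraconsonant only if it is Polish. The latter result strengthens Bouziad's theorem for consonant spaces \cite{Bou}. We do not decide whether a metrizable example exists in ZFC. Finally, we determine how far exponentiability of $X$ can be recognized from the Isbell topology.

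\section{Open sets and function space structures}\label{sec:defs}

Our references for continuous lattices and function spaces are \cite{CLD} and \cite{ELS}. Completely regular spaces are Hausdorff, compact spaces need not be, and a space is locally compact if every point has a base of compact neighborhoods. We write $\N=\{1,2,\dots\}$, and $[X,Y]$ for the set of continuous maps $X\to Y$.

\subsection{The convergence map}\label{ssec:conv}

Let $\two=\{0,1\}$ with $\{1\}$ open, and identify $[X,\two]$ with the lattice of open subsets of $X$. We give this lattice its Scott topology and denote the neighborhood filter of $U$ by $\nbhd(U)$. For a filter $\fF$ on $[X,\two]$, put
\[
\conv(\fF)=\bigcup_{\sA\in\fF}\Big(\bigcap\sA\Big)^\circ\ .
\]
The union is directed, so $\fF$ converges to every open subset of $\conv(\fF)$. By the main theorem of \cite{HMS}, $X$ is exponentiable if and only if $([X,\two],\conv)$ is an algebra for the filter monad. This is the condition of Day and Kelly \cite{DK} that $[X,\two]$ be a continuous lattice: each open $U$ is the union of the open sets $V\ll U$, where $V\ll U$ means that every open cover of $U$ has a finite subfamily covering $V$. We use the criterion in the following standard form.

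\begin{lem}\label{lem:law}
A space $X$ is exponentiable if and only if $\conv(\nbhd(U))=U$ for all open $U\subseteq X$.
\end{lem}

\begin{proof}
If $\sA\in\nbhd(U)$, every directed open cover of $U$ has a member in $\sA$, so $(\bigcap\sA)^\circ\ll U$. Hence $\conv(\nbhd(U))\subseteq U$, and equality for all $U$ makes $[X,\two]$ continuous. Conversely, if $[X,\two]$ is continuous and $V\ll U$, then $\{W\mid V\ll W\}$ is a Scott neighborhood of $U$ whose members all contain $V$.
\end{proof}

\subsection{The Isbell topology}\label{ssec:isbell}

The \emph{Isbell topology} on $[X,Y]$ is the initial topology for the maps
\[
[X,Y]\to[X,\two]\ ,\quad f\mapsto f^{-1}(G)\qquad(G\subseteq Y\text{ open}).
\]
It is finer than the compact-open topology, and it is the exponential topology when $X$ is exponentiable.

A topology on $[X,Y]$ is \emph{splitting} if, for every continuous $g:Z\times X\to Y$, the transpose $z\mapsto g_z=g(z,-)$ is continuous. The final topology for all these transposes is the finest splitting topology \cite{AD}, called the \emph{natural topology}. The Isbell topology is splitting: if $\fF$ is the image of the neighborhood filter of $z$ under $z'\mapsto g_{z'}^{-1}(G)$, then $g_z^{-1}(G)\subseteq\conv(\fF)$.

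By taking for $Z$ a convergent sequence, one sees that a locally uniformly convergent sequence in $[X,\R]$ converges in the natural topology, and therefore in the Isbell topology.

\subsection{Gauges and consonance}\label{ssec:gauges}

It is convenient to pass to complements. A \emph{gauge} on $X$ is a family $\sU$ of closed sets such that
\begin{enumerate}[label=$(G_{\arabic*})$]
\item $\emptyset\in\sU$, and closed subsets of members of $\sU$ are in $\sU$;
\item every filtered family of closed sets whose intersection is in $\sU$ has a member in $\sU$.
\end{enumerate}
Gauges correspond to the non-empty Scott open subsets of $[X,\two]$, so they are closed under finite intersections. We write $\sU\vee\sV=\{C\cup D\mid C\in\sU,\ D\in\sV\}$. Every compact $L\subseteq X$ defines a gauge $\sG_L=\{C\text{ closed}\mid C\cap L=\emptyset\}$.

The space $X$ is \emph{consonant} \cite{DGL} if every gauge is a union of gauges $\sG_L$. It is \emph{infraconsonant} \cite{DM} if for every gauge $\sU$ there is a gauge $\sV$ with $\sV\vee\sV\subseteq\sU$. We shall use the following known result.

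\begin{thm}[\cite{DJM,DM}]\label{thm:DJM}
For a completely regular space $X$, the Isbell topology on $[X,\R]$ is a group topology if and only if it is a vector space topology, if and only if $X$ is infraconsonant.
\end{thm}

For a gauge $\sU$ and $\epsilon>0$, let
\[
N(\sU,\epsilon)=\big\{f\in[X,\R]\bigm|\{|f|\ge\epsilon\}\in\sU\big\}\ .
\]
These sets are Isbell open, and they form a neighborhood base at $0$. Indeed, consider a subbasic open set $\{f\mid f^{-1}(F)\in\sU\}$ that contains $0$, with $F\subseteq\R$ closed. If $0\in F$, it is all of $[X,\R]$. Otherwise it contains $N(\sU,\epsilon)$ for small $\epsilon$.

\begin{exs}\label{ex:first}\mbox{}
\begin{enumerate}
\item Since $\sG_L\vee\sG_L=\sG_L$, consonant spaces are infraconsonant. All \v{C}ech-complete spaces, and in particular all Polish spaces, are consonant \cite{DGL}.

\item For $A\subseteq\N$, let $w(A)=\sum_{n\in A}1/n$. The \emph{harmonic space} is $H=\N\cup\{p\}$, where the closed sets are the sets containing $p$ and the sets $A\subseteq\N$ with $w(A)<\infty$. It is Hausdorff and zero-dimensional, hence completely regular, and $p$ is its only non-isolated point. Every infinite subset of $\N$ contains an infinite set $A$ with $w(A)<\infty$, and such a set is closed and discrete. So the compact subsets of $H$ are finite.

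For $\epsilon>0$, the family
\[
\sH_\epsilon=\{C\subseteq\N\mid w(C)<\epsilon\}
\]
is a gauge. To verify $(G_2)$, let a filtered family of closed sets have intersection $C\in\sH_\epsilon$. Some member $C_0$ misses $p$, so $w(C_0\setminus[1,n])<\epsilon-w(C)$ for some $n$. Some member $C_1\subseteq C_0$ agrees with $C$ on $[1,n]$, and then $w(C_1)<\epsilon$.

As the harmonic series diverges, every finite set is disjoint from a finite $C\subseteq\N$ with $w(C)\ge1$. Thus $\sH_1$ contains no $\sG_L$, and $H$ is not consonant. Measures were used as obstructions to consonance by Bouziad \cite{Bou}.
\end{enumerate}
\end{exs}

\section{Infraconsonance}\label{sec:infra}

\subsection{Complete sequences of gauges}\label{ssec:complete}

A sequence $(\sU_k)_{k\in\N}$ of gauges on $X$ is \emph{complete} if, for every choice of sets $C_k\in\sU_k$, the filter $\fF$ generated by the tails of the sequence $(X\setminus C_k)_k$ satisfies
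\[
\conv(\fF)=X\ .
\]
This is the law of Lemma \ref{lem:law} at $U=X$, with selected sequences in place of the neighborhood filter. Explicitly, it says that $(C_k)_k$ is \emph{locally finite}: every point has a neighborhood that meets $C_k$ for only finitely many $k$. Replacing $\sU_k$ by $\sU_1\cap\dots\cap\sU_k$, we may always take a complete sequence to be decreasing.

\subsection{Complete function spaces yield complete sequences}

Gauges can be tested by real functions, as follows.

\begin{lem}\label{lem:bump}
Let $X$ be completely regular, $\sU$ a gauge, and $C\in\sU$. There is a continuous $u:X\to[0,1]$ that equals $1$ on $C$ and vanishes outside a member of $\sU$.
\end{lem}

\begin{proof}
Let $h$ range over the continuous maps $X\to[0,1]$ that equal $1$ on $C$. The closed sets $\{h\ge1/2\}$ form a filtered family with intersection $C$, so one of them is in $\sU$. For that $h$, take $u=\max(2h-1,0)$.
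\end{proof}

\begin{thm}\label{thm:nec}
Let $X$ be completely regular. If the Isbell topology on $[X,\R]$ is induced by a complete translation-invariant metric, then $X$ has a complete sequence of gauges.
\end{thm}

\begin{proof}
Choose $N(\sU_k,\epsilon_k)$ inside the ball of radius $2^{-k}$ around $0$. Given $C_k\in\sU_k$, let $u_k$ be as in Lemma \ref{lem:bump}. Then $ku_k\in N(\sU_k,\epsilon_k)$, so $\sum_k ku_k$ converges to some $f\in[X,\R]$. The convergence is in particular pointwise, so $f\ge k$ on $C_k$. Since $f$ is locally bounded, $(C_k)_k$ is locally finite.
\end{proof}

\subsection{Complete sequences yield complete function spaces}

The converse is proved first on the test object, and then carried over to $\R$.

\begin{prop}\label{prop:infra}
Let $(\sU_k)_k$ be a decreasing complete sequence of gauges on a space $X$. For every gauge $\sU$ there is $k$ with
\[
\sU_k\subseteq\sU_k\vee\sU_k\subseteq\sU\ .
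\]
In particular, $X$ is infraconsonant.
\end{prop}

\begin{proof}
The first inclusion holds because $\emptyset\in\sU_k$. If the second fails for all $k$, choose $C_k,C'_k\in\sU_k$ with $C_k\cup C'_k\notin\sU$. Both sequences are locally finite. Hence the sets
\[
D_k=\bigcup_{j\ge k}(C_j\cup C'_j)
\]
are closed and decrease to $\emptyset$. By $(G_2)$ some $D_k$ is in $\sU$, and by $(G_1)$ so is $C_k\cup C'_k$, a contradiction.
\end{proof}

\begin{thm}\label{thm:suf}
Let $X$ be a completely regular space with a complete sequence of gauges. Then the Isbell topology on $[X,\R]$ is a vector space topology induced by a complete translation-invariant metric. Moreover, it is the natural topology.
\end{thm}

\begin{proof}
Let $(\sU_k)_k$ be decreasing and complete. By Proposition \ref{prop:infra} and Theorem \ref{thm:DJM}, the Isbell topology is a vector space topology, and the sets $N_k=N(\sU_k,2^{-k})$ form a base at $0$. The topology is Hausdorff, being finer than that of pointwise convergence. It is therefore induced by a translation-invariant metric.

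A Cauchy sequence has a subsequence $(f_k)_k$ with $f_{k+1}-f_k\in N_k$. The sets $\{|f_{k+1}-f_k|\ge2^{-k}\}\in\sU_k$ form a locally finite sequence, so $(f_k)_k$ converges locally uniformly to a continuous function. By \ref{ssec:isbell} it converges in the Isbell topology. Thus the metric is complete.

Finally, let $\sF$ be closed in the natural topology, and let $f$ lie in its Isbell closure. Choose $f_k\in\sF$ with $f_k-f\in N_k$. As before, $f_k\to f$ locally uniformly, so $f\in\sF$. Hence the natural topology is no finer than the Isbell topology, and the two agree.
\end{proof}

\begin{exs}\label{ex:main}\mbox{}
\begin{enumerate}
\item Let $X$ be a completely regular $k$-space with compact sets $L_1\subseteq L_2\subseteq\cdots$ such that every compact set lies in some $L_k$. If $C_k\in\sG_{L_k}$ for all $k$, the sets $\bigcup_{j\ge k}C_j$ have closed trace on every $L_n$. So they are closed, and they decrease to $\emptyset$. Thus $(\sG_{L_k})_k$ is complete, and we recover the classical fact that $[X,\R]$ is then a Fr\'echet space in the compact-open topology (see \cite{MN}).

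\item On the harmonic space $H$, the sequence $(\sH_{2^{-k}})_k$ is complete. Indeed, if $w(C_k)<2^{-k}$ for all $k$, then $D_k=\bigcup_{j>k}C_j$ has $w(D_k)\le2^{-k}$. So the sets $D_k$ are closed and decrease to $\emptyset$, and their complements witness local finiteness. With Examples \ref{ex:first}, this shows that \emph{$H$ is infraconsonant and not consonant}, and completes the proof of Theorem \ref{thm:main}.

The Isbell topology on $[H,\R]$ is that of convergence at $p$ together with convergence in the measure $w$. Choose finite sets $A_n\subseteq\N\setminus[1,n]$ with $w(A_n)\ge1$. Their characteristic functions tend to $0$ in the compact-open topology, but lie outside $N(\sH_1,1)$. The Isbell topology is not even locally convex. A neighborhood of $0$ contains all real multiples of $\chi_{\{n\}}$ for all large $n$, so its convex hull contains $\chi_{A_n}$ for large $n$.

The summation argument used here is F.~Riesz's, for extracting an almost uniformly convergent subsequence from a sequence that converges in measure. It also underlies the Polish topologies on analytic P-ideals \cite{Sol}, of which $\{A\mid w(A)<\infty\}$ is a standard example.
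\end{enumerate}
\end{exs}

\section{Applications}\label{sec:appl}

\subsection{Metrizable examples}

Let $K$ be the Cantor space, $Y\subseteq K$, and $X=K\setminus Y$. Closures are taken in $K$. The set $Y$ is \emph{totally imperfect} if its compact subsets are countable. It is \emph{Hurewicz} if every $G_\delta$-set containing $Y$ contains a $\sigma$-compact set containing $Y$; see \cite{JMSS} for the equivalence with the usual definition. It is \emph{Rothberger} if, for all open covers $\sO_n$ of $Y$ ($n\in\N$), there are $O_n\in\sO_n$ that together cover $Y$.

Jordan \cite{Jor20} related consonance to covering properties of the remainder, and the second assertion of Theorem \ref{thm:hurewicz} is an instance of that connection. We include its short proof.

\begin{lem}\label{lem:covers}
Let $Y$ be totally imperfect, and let each $\sO_n$ be a family of open subsets of $K$ that covers $Y$. The closed subsets $C$ of $X$ such that
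\[
\overline C\subseteq O_1\cup\dots\cup O_n\qquad\text{for some $n\ge0$ and some $O_i\in\sO_i$}
\]
form a gauge on $X$.
\end{lem}

\begin{proof}
Only $(G_2)$ needs proof. Let $(C_\alpha)$ be a filtered family of closed subsets of $X$ whose intersection lies in $O=O_1\cup\dots\cup O_n$. The compact set $(\bigcap_\alpha\overline{C_\alpha})\setminus O$ misses $X$, so it is a countable subset of $Y$. Cover its $j$-th point by some $O_{n+j}\in\sO_{n+j}$. By compactness, $\bigcap_\alpha\overline{C_\alpha}\subseteq O_1\cup\dots\cup O_m$ for some $m$, and then a single $\overline{C_\alpha}$ lies in this union.
\end{proof}

\begin{thm}\label{thm:hurewicz}
Let $Y$ be totally imperfect and Hurewicz. Then $X$ is infraconsonant. If $X$ is consonant, then $Y$ is Rothberger.
\end{thm}

\begin{proof}
Let $\sU$ be a gauge on $X$. Let $\sB$ be the countable family of clopen sets $B\subseteq K$ with $B\cap X\in\sU$. For $B\in\sB$, put
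\[
G_B=\bigcup\{O\subseteq K\text{ clopen}\mid B\cup O\in\sB\}\ .
\]
When $O$ ranges over the clopen neighborhoods of a point $y\in Y$, the sets $(B\cup O)\cap X$ form a filtered family with intersection $B\cap X$. Hence $Y\subseteq G_B$. As $Y$ is Hurewicz, there are compact sets $F_1\subseteq F_2\subseteq\cdots$ with $Y\subseteq\bigcup_nF_n\subseteq\bigcap_{B\in\sB}G_B$.

We choose recursively finite families $\sF_n$ of clopen sets such that $\emptyset\in\sF_n$, $\sF_n$ covers $F_n$, and
\begin{equation}\label{eq:unions}\tag{$\ast$}
O_1\cup\dots\cup O_n\in\sB\qquad\text{whenever $O_i\in\sF_i$ for all $i\le n$.}
\end{equation}
At step $n$ there are finitely many unions $B=O_1\cup\dots\cup O_{n-1}$, all in $\sB$. Each point of $F_n$ lies in every $G_B$, so it has a clopen neighborhood $O$ with $B\cup O\in\sB$ for all these $B$. Finitely many such $O$ cover $F_n$, and together with $\emptyset$ they form $\sF_n$.

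Partition $\N$ into infinite sets $I_1,J_1,I_2,J_2,\dots$, and let
\[
\sO_j=\{O\cap O'\mid O\in\sF_n,\ O'\in\sF_{n'},\ n\in I_j,\ n'\in J_j\}\ .
\]
Each point of $Y$ lies in $F_n$ for all large $n$, so each $\sO_j$ covers $Y$. Let $\sV$ be the gauge of Lemma \ref{lem:covers}, and let $C,D\in\sV$. Cover $C$ using the factors $O$, and $D$ using the factors $O'$. This covers $C\cup D$ by finitely many sets taken from families $\sF_n$ with distinct indices. By \eqref{eq:unions}, $C\cup D\in\sU$. So $X$ is infraconsonant.

Now suppose that $X$ is consonant, and let $\sO_n$ ($n\in\N$) be arbitrary covers of $Y$ by open subsets of $K$. Let $\sV_j$ be the gauge that Lemma \ref{lem:covers} associates with $(\sO_n)_{n\in I_j}$, and choose a compact $L_j\subseteq X$ with $\sG_{L_j}\subseteq\sV_j$. The Hurewicz property, applied to $K\setminus\bigcup_jL_j$, gives compact sets $E_j$ that cover $Y$ and satisfy $E_j\cap L_j=\emptyset$. Take a clopen $W_j\supseteq E_j$ that misses $L_j$. Then $W_j\cap X\in\sV_j$. Since $Y$ is totally imperfect, $X$ is dense in $K$, so $\overline{W_j\cap X}=W_j$. Thus $E_j$ is covered by a selection from $(\sO_n)_{n\in I_j}$. These selections together cover $Y$.
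\end{proof}

\begin{exs}\mbox{}
\begin{enumerate}
\item A \emph{Sierpi\'nski set} is an uncountable $Y\subseteq K$ that meets every null set of the usual product measure in a countable set. Such sets exist under the continuum hypothesis. A Sierpi\'nski set is totally imperfect, because an uncountable compact set has an uncountable null subset. It is Hurewicz, because a $G_\delta$-set containing $Y$ has a $\sigma$-compact subset of the same measure, to which only countably many points of $Y$ need be added. It is not Rothberger, because Rothberger sets are null. Hence \emph{the complement of a Sierpi\'nski set is a separable metrizable space that is infraconsonant and not consonant}.

\item The least size of a set that is not Hurewicz is $\mathfrak b$, and the least size of a set that is not Rothberger is $\mathrm{cov}(\mathcal M)$ (see \cite{JMSS}). A set of size less than $\mathfrak b$ is totally imperfect. So Theorem \ref{thm:hurewicz} also gives a separable metrizable example when $\mathrm{cov}(\mathcal M)<\mathfrak b$.
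\end{enumerate}
\end{exs}

\subsection{Coanalytic spaces}

Some covering property of the remainder is unavoidable. A space $Y$ is \emph{Menger} if, for all open covers $\sO_n$ of $Y$ ($n\in\N$), there are finite subfamilies of the $\sO_n$ that together cover $Y$.

\begin{prop}\label{prop:menger}
Let $(K,d)$ be a compact metric space. If $X\subseteq K$ is infraconsonant, then $Y=K\setminus X$ is Menger.
\end{prop}

\begin{proof}
Suppose that covers $\sO_n$ of $Y$ by open subsets of $K$ witness that $Y$ is not Menger. The sets $L_n=K\setminus\bigcup\sO_n$ are compact subsets of $X$, and the complement of any open neighborhood of $L_n$ is covered by finitely many members of $\sO_n$. Hence the $L_n$ are non-empty, and
\begin{equation}\label{eq:near}\tag{$\dagger$}
\text{for all $\epsilon_1,\epsilon_2,\ldots>0$ there is $y\in Y$ with $d(y,L_n)<\epsilon_n$ for all $n$.}
\end{equation}
Replacing $L_n$ by $L_1\cup\dots\cup L_n$ preserves \eqref{eq:near}, so we take the $L_n$ increasing.

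We first construct a gauge. Let $M=(\N\cup\{\infty\})^\N$, with its compact metrizable product topology. Call $i\in\N$ \emph{active} for $m\in M$ if $m_j<\infty$ for all $j<i$. For such $i$, put
\[
P_i(m)=\{z\in K\mid d(z,L_j)\le1/m_j\text{ for all }j<i\}\ ,\qquad
T_i(m)=\begin{cases}P_i(m)\cap L_{m_i}&\text{if }m_i<\infty,\\ P_i(m)\cap L_i&\text{if }m_i=\infty.\end{cases}
\]
Each $T_i(m)$ is a compact subset of $X$. For $C$ closed in $X$, let $M(C)$ be the set of $m\in M$ such that $C$ meets $T_i(m)$ for every $i$ that is active for $m$.

The set $M(C)$ is closed. Indeed, let $m^k\to m$ with $m^k\in M(C)$, and let $i$ be active for $m$. We may assume $m^k_j=m_j$ for all $k$ and all $j<i$. If $m^k_i=m_i$ for some $k$, then $T_i(m)=T_i(m^k)$ meets $C$. Otherwise $m_i=\infty$, and the $m^k_i$ are finite and tend to $\infty$. Then $i+1$ is active for $m^k$, so there are points $z_k\in C\cap P_i(m)$ with $d(z_k,L_i)\le1/m^k_i$. An accumulation point of $(z_k)_k$ lies in $P_i(m)\cap L_i=T_i(m)\subseteq X$, and therefore also in $C$.

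It follows that $\sU=\{C\mid M(C)=\emptyset\}$ is a gauge. Condition $(G_1)$ holds because $M(-)$ is monotone and $1$ is always active. For $(G_2)$, let $(C_\alpha)$ be filtered with all $M(C_\alpha)\neq\emptyset$. By compactness of $M$, some $m$ lies in all $M(C_\alpha)$. By compactness of the sets $T_i(m)$, it lies in $M(\bigcap_\alpha C_\alpha)$.

Infraconsonance gives gauges $\sU=\sU_0,\sU_1,\dots$ with $\sU_{n+1}\vee\sU_{n+1}\subseteq\sU_n$, so that
\[
\sU_1\vee\dots\vee\sU_k\subseteq\sU\qquad\text{for all $k$.}
\]
By $(G_2)$, for $y\in Y$ and $n\in\N$, every small enough closed ball $B$ around $y$ satisfies $B\cap X\in\sU_n$.

We now choose recursively integers $m_i\ge i$ and points $x_i\in P_i(m)\cap L_{m_i}$ with $\{x_i\}\in\sU_{i+1}$; note that $P_i(m)$ depends only on $m_1,\dots,m_{i-1}$. By \eqref{eq:near} there is $y\in Y$ with $d(y,L_j)<1/m_j$ for $j<i$ and $d(y,L_j)<1/j$ for $j\ge i$. Take a closed ball $B$ around $y$ with $B\subseteq P_i(m)$ and $B\cap X\in\sU_{i+1}$. It meets $L_j$ for some $j\ge i$. Put $m_i=j$ and pick $x_i\in B\cap L_j$.

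Finally, apply \eqref{eq:near} with $\epsilon_j=\min_{l\le j}1/(2m_l)$ to obtain $y\in Y$. Take a closed ball $B$ around $y$ with $B\cap X\in\sU_1$, an index $k$ such that $\epsilon_k$ is smaller than its radius, and $z\in L_k$ with $d(y,z)<\epsilon_k$. Then $\{z\}\in\sU_1$, so
\[
C=\{z,x_1,\dots,x_{k-1}\}\in\sU\ .
\]
But $d(z,L_j)<\epsilon_k+\epsilon_j\le1/m_j$ for $j<k$, so $z\in P_k(m)\cap L_k$. Hence $(m_1,\dots,m_{k-1},\infty,\infty,\dots)\in M(C)$, a contradiction.
\end{proof}

\begin{thm}
Let $X$ be a coanalytic subspace of a Polish space. The Isbell topology on $[X,\R]$ is a group topology if and only if $X$ is Polish. In particular, it is not a group topology on $[\mathbb Q,\R]$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:DJM}, the condition is infraconsonance, which holds for Polish spaces by Examples \ref{ex:first}. Conversely, embed $X$ as a coanalytic subset of a compact metric space $K$. If $X$ is infraconsonant, then $K\setminus X$ is analytic and Menger. By Hurewicz's theorem \cite[21.18]{Kec}, an analytic subset of $K$ that is not $\sigma$-compact contains a relatively closed copy of $\N^\N$, and so is not Menger. Hence $X$ is a $G_\delta$-subset of $K$.
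\end{proof}

\subsection{Exponentiable lattices of open sets}

If $X$ is exponentiable, then so is the Scott space $[X,\two]$, since continuous lattices are locally compact. Jordan and Mynard \cite{JM} studied when $[X,\two]$ is exponentiable, and linked this condition to infraconsonance. Indeed, it makes the Scott topology of $[X,\two]\times[X,\two]$ the product topology \cite[Theorem II-4.13]{CLD}. Intersection is then jointly continuous, so $X$ is infraconsonant. For Hausdorff spaces much more follows.

\begin{thm}\label{thm:dual}
For a Hausdorff space $X$, the Scott space $[X,\two]$ is exponentiable if and only if $X$ is locally compact.
\end{thm}

\begin{proof}
A Hausdorff space is exponentiable if and only if it is locally compact (see \cite[Theorem V-5.6]{CLD}). So suppose that $[X,\two]$ is exponentiable. For $x\in U$ with $U$ open, we must find an open $V$ with $x\in V\ll U$. As $[U,\two]$ is a retract of $[X,\two]$, it is exponentiable too, and we may assume $U=X$.

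Choose a gauge $\sV\ll\sG_{\{x\}}$ in the lattice of Scott open sets, and a gauge $\sW$ with $\sW\vee\sW\subseteq\sV$. For a closed neighborhood $N$ of $x$, the family $\sW_N=\{C\mid C\cap N\in\sW\}$ is a gauge. These gauges form a directed family. They cover $\sG_{\{x\}}$, because the sets $N$ intersect in $\{x\}$. So $\sV\subseteq\sW_N$ for some $N$. Consequently $\sJ=\{C\in\sV\mid C\subseteq N\}$ is contained in $\sW$, and is therefore closed under finite unions.

Let $A=\bigcup\sJ$. If $x\in\overline A$, then no closed set that misses $x$ contains $A$, so the gauges $\sG_{\{a\}}$ with $a\in A$ cover $\sG_{\{x\}}$. Finitely many of them then cover $\sV$. This is impossible, since every finite subset of $A$ lies in a member of $\sJ$. Hence $V=N^\circ\setminus\overline A$ is an open neighborhood of $x$. Every $C\in\sV$ has $C\cap N\subseteq A$, and so misses $V$. As in the proof of Lemma \ref{lem:law}, this gives $V\ll X$.
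\end{proof}

\begin{ex}
Theorem \ref{thm:dual} fails for $T_0$-spaces: \emph{there is a $T_0$-space $X$ that is not exponentiable, but for which $[X,\two]$ is locally compact}. The logarithmic scale below is borrowed from Lawson's compact semilattice without small subsemilattices \cite{Law}.

Let $D$ be a disjoint union of sets $D_n$ ($n\in\N$) with $|D_n|=2^n-1$. For $A\subseteq D$, put
\[
\delta_n(A)=\tfrac1n\log_2(1+|A\cap D_n|)\qquad\text{and}\qquad\delta(A)=\limsup_n\delta_n(A)\ .
\]
Then
\begin{equation}\label{eq:log}\tag{$\ddagger$}
\delta_n(A_1\cup\dots\cup A_l)\le\max_i\delta_n(A_i)+\tfrac1n\log_2l\ .
\end{equation}
So the sets $\langle A,r\rangle=A\cup(0,r]$ with $\delta(A)\le r\le1$ are the closed sets of a $T_0$-topology on the disjoint union $X=D\cup(0,1]$.

An open set $V$ containing the point $1$ has a complement $\langle A,r\rangle$ with $\delta(A)<1=\delta(D)$. Hence $V$ contains an infinite $B\subseteq D$ with at most one point in each $D_n$. All subsets of $B$ are closed, and the complements of its cofinite subsets form a directed open cover of $X$, no member of which contains $V$. So $V\ll X$ fails, and $X$ is not exponentiable.

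For $C=\langle A,r\rangle$, the numbers $g_k(C)=\max(r,\sup_{n>k}\delta_n(A))$ decrease to $r$. For $k\in\N$ and $s>g_k(C)$, let
\[
\sK_{k,s}(C)=\{C'\text{ closed}\mid C'\cap D_n\subseteq A\text{ for }n\le k,\text{ and }g_k(C')\le s\}\ .
\]
We show that these sets form a base of compact Scott neighborhoods of $C$.

\emph{They are neighborhoods.} With $g_k(C')<s$ in place of $g_k(C')\le s$, one obtains a gauge containing $C$. For $(G_2)$, let a filtered family have its intersection $C'$ in this set, and take $g_k(C')<s'<s$. Some member $\langle A_0,r_0\rangle$ has $r_0<s'$, so there is $l\ge k$ with $\delta_n(A_0)<s'$ for all $n>l$. A smaller member agrees with $C'$ on $D_1\cup\dots\cup D_l$, and it has $g_k\le s'$.

\emph{They form a base.} Let $\sU$ be a gauge containing $C$, and put $s_j=g_j(C)+1/j$. Suppose that for each $j$ there is $C_j=\langle A_j,r_j\rangle\in\sK_{j,s_j}(C)\setminus\sU$. Let $B_k=A\cup\bigcup_{j\ge k}A_j$. On $D_n$, this set agrees with $A$ if $n\le k$, and with $A\cup A_k\cup\dots\cup A_{n-1}$ if $n>k$. By \eqref{eq:log}, $\delta(B_k)\le s_k$. So the sets $\langle B_k,\min(s_k,1)\rangle\supseteq C_k$ are closed, and they decrease to $C$. One of them is in $\sU$, which contradicts $C_k\notin\sU$.

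\emph{They are compact.} Consider an ultrafilter on $\sK_{k,s}(C)$. Let $A'$ be the limit in $\{0,1\}^D$ of the traces on $D$, let $t_l$ be the limit of $g_l$, and put $r'=\inf_lt_l$. Since $\delta_n(A')\le t_l$ for $n>l$, the set $C'=\langle A',r'\rangle$ is closed and lies in $\sK_{k,s}(C)$. Given $l$ and $s'>g_l(C')$, choose $l'>l$ with $t_{l'}<s'$. The closed sets that agree with $A'$ on $D_1\cup\dots\cup D_{l'}$ and have $g_{l'}<s'$ lie in $\sK_{l,s'}(C')$, and they include a member of the ultrafilter. So the ultrafilter converges to $C'$.
\end{ex}

\subsection{The natural topology}

The question of when the compact-open or Isbell topology is the finest splitting topology goes back to Arens and Dugundji \cite{AD}; see \cite{ELS,GIM,Jor10} for later work. By Theorem \ref{thm:suf}, the Isbell and natural topologies agree on $[H,\R]$, although $H$ is not even consonant. If all codomains are allowed, only the exponentiable spaces remain.

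\begin{thm}
A space $X$ is exponentiable if and only if the Isbell topology is the natural topology on $[X,Y]$ for every space $Y$. It is locally compact if and only if the compact-open topology is the natural topology on $[X,Y]$ for every space $Y$.
\end{thm}

\begin{proof}
The ``only if'' parts are classical (see \cite{ELS}). Suppose that $X$ is not exponentiable. By Lemma \ref{lem:law} there are an open $U$ and a point $x_0\in U\setminus\conv(\nbhd(U))$. The sets $\{W\in[X,\two]\mid V\not\subseteq W\}$, for $V$ an open neighborhood of $x_0$, form a filter base, and each meets every member of $\nbhd(U)$. An ultrafilter $\fX$ containing both families converges to $U$ and has $x_0\notin\conv(\fX)$. It is not principal, since $U\not\subseteq\conv(\fX)$.

Let $Z=[X,\two]\cup\{*\}$, where the points of $[X,\two]$ are isolated and the neighborhoods of $*$ are the sets $\sA\cup\{*\}$ with $\sA\in\fX$. This space is Hausdorff. Put $Y=Z\times\two$. For $z\in Z$ and $W$ open in $X$, write $(z,W)$ for the map $x\mapsto(z,\chi_W(x))$ in $[X,Y]$.

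Along $\fX$, the maps $(W,W)$ converge to $(*,U)$ in the Isbell topology. To see this, let $G\subseteq Y$ be open. If $(*,0)\in G$, the preimage of $G$ under $(W,W)$ is $X$ for $\fX$-almost all $W$. If $G$ contains $(*,1)$ but not $(*,0)$, this preimage contains $W$ for $\fX$-almost all $W$, and the preimage under $(*,U)$ is $U$. In the remaining case the preimage under $(*,U)$ is empty.

Put $V_z=z$ for $z\in[X,\two]$ and $V_*=\conv(\fX)$. The set
\[
\sF=\{(z,W)\mid z\in Z,\ W\subseteq V_z\text{ open}\}
\]
contains every $(W,W)$ but not $(*,U)$, so it is not Isbell closed. We show that it is closed in the natural topology. Let $g=(g^1,g^2):T\times X\to Z\times\two$ be continuous, and let $t$ lie in the closure of $T_0=\{t'\mid g_{t'}\in\sF\}$. Put $q=g^1(-,x_0)$. Since $Z$ is Hausdorff, $g^1(t,-)$ is constant with value $q(t)$. Suppose $g^2(t,x)=1$. Then $g^2=1$ on an open rectangle $N\times P$ around $(t,x)$, so $P\subseteq V_z$ for all $z\in\sA:=q(N\cap T_0)$. The point $q(t)$ lies in the closure of $\sA$. Either it lies in $\sA$, or else $q(t)=*$ and $\sA\in\fX$. In both cases $x\in P\subseteq V_{q(t)}$. Hence $t\in T_0$, which proves the first assertion.

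If the compact-open topology is always the natural one, then so is the Isbell topology, which lies between them. So $X$ is exponentiable, and the case $Y=\two$ shows that $X$ is consonant. Given $x\in U$ with $U$ open, Lemma \ref{lem:law} then yields a compact $L\subseteq U$ such that $x$ is interior to the intersection of all open sets containing $L$. This intersection is compact and contained in $U$.
\end{proof}

\end{document}
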